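\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Two coupled L\'evy queues with dependent input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the stationary workload of two coupled queues fed by an arbitrary bivariate L\'evy process with finite mean and no negative jumps. Simultaneous jumps and correlated Gaussian parts are allowed. The joint transform is expressed through two infinitely divisible laws, whose L\'evy measures are the sums of an explicit series in the first passage distributions of the input. This removes the independence assumption from the theorem of \citet{BI}. The proof differentiates in the direction of reflection, and it also represents the workload as a mixture built from work-conserving systems. The result extends to negative coupling coefficients.
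\end{abstract}

\section{Introduction}

The coupled processor model and the two-node fluid network are basic examples of queues that interact through their idle periods. Their stationary workload is known for independent L\'evy inputs, for correlated Brownian inputs, and for inputs that force one queue to empty before the other. Here we find it with no assumption on the dependence.

Let $X=(X_1,X_2)$ be a L\'evy process in the plane with finite mean, neither coordinate of which has negative jumps. The workload $W(t)\in\R_+^2$ is defined by
\begin{equation}\label{eq:model}
\begin{aligned}
W_1(t)&=W_1(0)+X_1(t)+L_1(t)-r_1L_2(t),\\
W_2(t)&=W_2(0)+X_2(t)+L_2(t)-r_2L_1(t),
\end{aligned}
\end{equation}
where $L_i$ starts at $0$, is nondecreasing, and grows only when $W_i=0$. The coefficients are real with $|r_1r_2|<1$. The directions of reflection $R_1=(1,-r_2)$ and $R_2=(-r_1,1)$ are the columns of a matrix $R$.

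\subsection{Interpretations}
The process $L_i$ is the capacity that server $i$ cannot use on its own queue. For $r_1,r_2\ge0$ this capacity speeds up the other server; \citet{BI} explain how coupled processors and fluid networks take this form. A negative coefficient means that an idle server creates work for the other one. Dependent input arises, for instance, when one customer brings work to both queues. For $r_1=r_2=0$ the stationary workload has the law of the pair of all-time suprema of $X_1$ and $X_2$. Its distribution function is then the joint survival probability of two insurance lines with common shocks.

\subsection{Stationary distribution}
Put $d=-\e X(1)$. Throughout we assume the stability condition
\begin{equation}\label{eq:stab}
\ell_1:=\frac{d_1+r_1d_2}{1-r_1r_2}>0,\qquad \ell_2:=\frac{d_2+r_2d_1}{1-r_1r_2}>0 .
\end{equation}
Thus $d=\ell_1R_1+\ell_2R_2$, and at least one $d_i$ is positive.

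Theorem~\ref{thm:main} gives the stationary transform for all $r_1,r_2\ge0$, with no further condition on $X$. It involves two measures, each given by a series whose $n$th term describes $n$ further passages of $X$ between the positive half-axes. Theorem~\ref{thm:dec} gives a second formula in the form of a stochastic decomposition. Theorem~\ref{thm:neg} treats negative coefficients.

One range remains open. For $r_1r_2\le-1$ our construction still solves the functional equation of the model by nonnegative measures, but we do not prove that the solution is the law of a stationary process. Below $-1$ the equations \eqref{eq:model} can lose pathwise uniqueness even for Brownian input \citep{BB}.

\subsection{Related literature and motivation}
The exact analysis of coupled processors goes back to \citet{FI} for exponential service times and to \citet{CB} for general ones. \citet{BI} solved \eqref{eq:model} for independent L\'evy inputs and $r_1,r_2\geq 0$. They use that the Laplace exponent is then a sum of two functions of one variable, so that its zeros can be parametrized and Wiener--Hopf factorization applies. \citet{Iv} deduced a decomposition of the boundary distributions from their formula.

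For dependent input no such parametrization is available in general, and \citet{Ke} showed that fluid networks have product form only in trivial cases. \citet[Part III]{Co} treats compound Poisson input with simultaneous arrivals by boundary value methods, which lead to integral equations and implicitly defined conformal maps. Explicit transforms for ordered inputs are given by \citet{BBRW} and \citet{KB}. For Brownian input with general covariance and reflection, \citet{FR} obtain a Cauchy integral by means of a conformal map specific to a quadratic exponent. We are not aware of an earlier formula for general L\'evy input, or of an earlier proof that the boundary distributions are infinitely divisible.

Three ingredients are borrowed. The explicit two-sided reflection map is due to \citet{BKR}. The one-sided smoothing of the resolvent in Section~\ref{sec:fe} is used for reflected Brownian motion by \citet{LZ}. The algebraic step in Section~\ref{sec:neg} is the argument of \citet{Ba} for Spitzer's identity.

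\subsection{Organization of the paper}
Section~\ref{sec:facts} collects standard material. Section~\ref{sec:fund} introduces the kernels and the pooled queues in terms of which the results of Section~\ref{sec:main} are stated. The proofs are in Section~\ref{sec:proof}, and Section~\ref{sec:special} discusses special cases.

\section{Basic facts}\label{sec:facts}

We write $\p_x$ for the law of $X$ started at $x$, $|x|$ for the maximum norm, $\one=(1,1)$ and $\mu f=\int f\,\D\mu$. The constants $c,C>0$ may change from line to line. For L\'evy processes we refer to \citet{Ky} and \citet{Sa}.

The exponent $\phi(\a)=\log\e e^{-\a\cdot X(1)}$ is defined for $\Re\a_1,\Re\a_2\ge0$. It is convex and continuously differentiable on $\R_+^2$, with $\nabla\phi(0)=d$. If $\Sigma$ is the Gaussian covariance matrix of $X$, then
\begin{equation}\label{eq:gauss}
\phi(\a)=\tfrac12\a\cdot\Sigma\a+o(|\a|^2),\qquad |\a|\to\infty .
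\end{equation}

A Bernstein function has the form $B(z)=b_0+b_1z+\int_0^\infty(1-e^{-zy})\nu(\D y)$ with $b_0,b_1,\nu\ge0$. This class is closed under finite pointwise limits. Moreover $B(z)/z$ is completely monotone, and $|B(z)|\le CB(1)(1+|z|)$ for $\Re z\ge0$. If $b_0=0$, then $e^{-B}$ is the transform of an infinitely divisible law on $\R_+$; see \citet{SSV}.

Let $U=U(0)+X+J$ be a stationary process in $\R_+^2$, with $J$ adapted, continuous and of locally bounded variation. The martingale of \citet{KW} gives
\begin{equation}\label{eq:KW}
\phi(\a)\,\e e^{-\a\cdot U(0)}=\e\int_0^1e^{-\a\cdot U(t)}\,\D(\a\cdot J(t)),\qquad\a\in\R_+^2 .
\end{equation}
The martingale term in It\^o's formula is square integrable because $e^{-\a\cdot U}\le 1$. So the integral on the right is integrable without any moment condition on $J$.

The model \eqref{eq:model} is equivalent to $L_1(t)=\sup_{s\le t}(r_1L_2(s)-W_1(0)-X_1(s))^+$ together with the symmetric equation. For $|r_1r_2|<1$ this is a contraction, as in \citet{HR}. Hence the solution is unique, $L$ is continuous, and $(W,L)$ is a Lipschitz function of $W(0)+X$ in the uniform norm on $[0,t]$, with a constant independent of $t$.

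\begin{lemma}\label{lem:unique}
If a stationary distribution exists, then $W(t)$ converges to it weakly from every initial state.
\end{lemma}
\begin{proof}
Let $W$ be stationary and put $M=L+R^{-1}W(0)$. Then $W=X+RM$ and
\[
M_1(t)=M_1(0)\vee\sup_{s\le t}\big(r_1M_2(s)-X_1(s)\big).
\]
Since $M(t)/t\to(\ell_1,\ell_2)$ in probability, $M_i(t)\to\infty$ a.s. Let $M'$ belong to another initial state and the same $X$. The difference $\Delta=M'-M$ is bounded. For every $t_0$, the suprema for $M_1$ and $M_1'$ can eventually be restricted to $s\ge t_0$. Therefore $\limsup|\Delta_1|\le|r_1|\limsup|\Delta_2|$, and symmetrically. So $\Delta(t)\to0$ and $W'(t)-W(t)\to0$.
\end{proof}

\section{Fundamental kernels and pooled queues}\label{sec:fund}

\subsection{Crossing kernels}\label{sec:kernels}
Let $\tau_i(x)=\inf\{t\ge0:X_i(t)\le-x\}$. Events and expectations involving $X(\tau_i(x))$ are always restricted to $\tau_i(x)<\infty$. For $r_1,r_2\ge0$ define
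\begin{align}
\bar Q_1(x,\D y)&=\p\big(X_2(\tau_1(x))\in\D y\big),\label{eq:Q}\\
\bar g_1(\D y)&=\int_0^\infty\Big[\p\big(X_2(\tau_1(s))-r_2s\in\D y\big)-\p\big(X_2(\tau_1(r_1s))-s\in\D y\big)\Big]\frac{\D s}{s}.\label{eq:g}
\end{align}
We shall see that each term in \eqref{eq:g} gives a locally finite measure on $\R\setminus\{0\}$. Interchanging the indices defines $\bar Q_2$ and $\bar g_2$. We write $Q_i$ and $g_i$ for the restrictions to $y>0$.

These objects are explicit in the marginals of $X$. Kendall's identity, applied under Esscher transforms in the second coordinate, gives
\begin{equation}\label{eq:kendall}
\bar Q_1(x,\D y)\,\D x=\int_0^\infty\frac xt\,\p\big(-X_1(t)\in\D x,\ X_2(t)\in\D y\big)\,\D t,\qquad x>0 .
\end{equation}

Let $E$ be the union of the two open positive half-axes. We regard a pair $\mu=(\mu_1,\mu_2)$ of measures on $(0,\infty)$ as a measure on $E$, with $\mu_i$ placed on the axis $\{x_i=0\}$, and we put
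\[
\mu Q=(\mu_2Q_1,\ \mu_1Q_2).
\]
Then $Q$ is the kernel of a killed Markov chain on $E$. From $x\in E$, run $X$ until the time $\sigma$ at which the initially positive coordinate vanishes. The chain moves to $X(\sigma)$ if this point lies in $E$, and dies otherwise. The law of $X(\sigma)$ on the full axes is $\bar Q(x,\cdot)$.

Let $\sigma_n$ be the time of the $n$th step. Some coordinate of $X$ tends to $-\infty$, so the $\sigma_n$ are bounded on the event that the chain never dies. By quasi-left continuity, on this event
\begin{equation}\label{eq:dies}
X(\lim\sigma_n)=\lim X(\sigma_n)=0\quad\text{a.s.}
\end{equation}

If $X_1$ is not nondecreasing, then $x\mapsto X_2(\tau_1(x))$ is a possibly killed L\'evy process. Its exponent $\Phi_1$ satisfies
\begin{equation}\label{eq:Phi}
\e e^{-zX_2(\tau_1(x))}=e^{-x\Phi_1(z)},\qquad \phi(\Phi_1(z),z)=0,\qquad z\in\ii\R .
\end{equation}
Indeed, for real $z\ge0$ and $q>\phi(0,z)^+$, an Esscher transform gives $\e e^{-q\tau_1(x)-zX_2(\tau_1(x))}=e^{-x\Phi}$ with $\phi(\Phi,z)=q$. Continue analytically in $(q,z)$, let $z$ approach $\ii\R$, and let $q\downarrow0$. The function $\Phi_2$ is defined symmetrically.

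\subsection{Pooled queues}
For $\theta\in[0,1]$ put
\[
v_\theta=(1-\theta,-\theta),\qquad m_\theta=\theta d_1+(1-\theta)d_2,\qquad\text{so that}\qquad d=(d_1-d_2)v_\theta+m_\theta\one .
\]
Let $0<\theta<1$ and $m_\theta>0$. We construct the borderline system $r_1r_2=1$ with directions of reflection $\pm v_\theta$. Extend $X$ to all times $t\in\R$ and set
\begin{equation}\label{eq:pooldef}
\begin{gathered}
S=\theta X_1+(1-\theta)X_2,\qquad K(t)=-\inf_{s\le t}S(s),\qquad Y=X+K\one,\\
k(t)=\sup_{s\le t}\ \min\Big\{-\frac{Y_1(s)}{1-\theta},\ \inf_{s\le u\le t}\frac{Y_2(u)}{\theta}\Big\},\qquad W^\theta=Y+kv_\theta .
\end{gathered}
\end{equation}
The process $k$ stays between the barriers $-Y_1/(1-\theta)$ and $Y_2/\theta$, so $W^\theta\in\R_+^2$. Adding a constant vector to $X$ does not change $W^\theta$, which is therefore stationary. The system is work-conserving: $\theta W_1^\theta+(1-\theta)W_2^\theta=S+K$ is an ordinary one-dimensional L\'evy queue. We call $W^\theta$ the \emph{pooled workload}, and define for $z>0$
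\begin{equation}\label{eq:Btheta}
B_1^\theta(z)=\frac1\theta\Big(\frac{\phi(0,z)}{z}\,\e e^{-zW_2^\theta}-d_2\Big),\qquad
B_2^\theta(z)=\frac1{1-\theta}\Big(\frac{\phi(z,0)}{z}\,\e e^{-zW_1^\theta}-d_1\Big).
\end{equation}

\begin{prop}\label{prop:pool}
The $B_i^\theta$ are Bernstein functions with $B_i^\theta(0+)=0$, and
\begin{equation}\label{eq:pool}
\phi(\a)\,\e e^{-\a\cdot W^\theta}=d\cdot\a+(\a\cdot v_\theta)\big(B_2^\theta(\a_1)-B_1^\theta(\a_2)\big).
\end{equation}
In addition:
\begin{enumerate}
\item[(i)] $B_i^\theta$ has no linear term, except possibly for one value of $\theta$.
\item[(ii)] $B_i^\theta(z)$ has a bound depending only on $z$, $d$ and the maximum of $|\phi|$ on $[0,2z]^2$.
\item[(iii)] If $X$ is replaced by $X+\eps Z$, with $Z$ an independent standard planar Brownian motion, then $W^\theta(0)$ is a.s.\ continuous in $(\theta,\eps)$.
\item[(iv)] If $X_1$ is nondecreasing, then $B_1^\theta=0$.
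\end{enumerate}
\end{prop}

\begin{proof}
The barriers touch when $S+K=0$, and $k$ may have unbounded variation. So we first replace $Y$ by $Y+\delta\one$ in the definitions of $k$ and $W^\theta$. This gives $k^\delta$ and a stationary process $U$ with $|U-W^\theta|\le C\delta$.

The barriers are now separated. By the explicit formula for reflection in a time-dependent interval \citep[Section 2.2]{BKR}, we have $k^\delta(t)-k^\delta(0)=k_1(t)-k_2(t)$ for $t\geq0$, where $k_i$ is nondecreasing and grows only when $U_i=0$. The barriers jump only outwards, so the $k_i$ are continuous.

The increments of $K$ and $k^\delta$ over $[0,1]$ are bounded by a multiple of $\sup_{[0,1]}|X|$, which is integrable. Stationarity of $U$ forces their means to be $m_\theta$ and $d_1-d_2$. Apply \eqref{eq:KW} to $U$ and write
\[
\int_0^1e^{-\a\cdot U}\D k^\delta=k^\delta(1)-k^\delta(0)-\int_0^1(1-e^{-\a_2U_2})\,\D k_1+\int_0^1(1-e^{-\a_1U_1})\,\D k_2 .
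\]
The choices $\a_1=0$ and $\a_2=0$ show that the last two integrals have finite means $B_1^{\theta,\delta}(\a_2)$ and $B_2^{\theta,\delta}(\a_1)$. These are Bernstein functions. Since $|U|\le C\delta$ whenever $K$ grows, we get
\[
\phi(\a)\,\e e^{-\a\cdot U}=d\cdot\a+(\a\cdot v_\theta)\big(B_2^{\theta,\delta}(\a_1)-B_1^{\theta,\delta}(\a_2)\big)+O(\delta).
\]
The same two choices of $\a$ show that $B_i^{\theta,\delta}\to B_i^\theta$ as $\delta\downarrow0$. So $B_i^\theta$ is a Bernstein function and \eqref{eq:pool} holds; it extends to $\Re\a_i\ge0$ by analyticity. The value at $0+$ is read off from \eqref{eq:Btheta}.

(i) Let $b_i$ be the linear coefficients. Replace $\a$ by $\lambda\a$ in \eqref{eq:pool}, divide by $\lambda^2$ and use \eqref{eq:gauss}:
\[
\tfrac12(\a\cdot\Sigma\a)\,\p(W^\theta=0)=(\a\cdot v_\theta)(b_2\a_1-b_1\a_2),\qquad \a_1,\a_2>0 .
\]
The right side vanishes at $\a=(\theta,1-\theta)$. Hence the left side vanishes identically, and $b_1=b_2=0$, unless $\Sigma\ne0$ and $(\theta,1-\theta)$ is a null vector of $\Sigma$.

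(ii) For $\theta\le1/2$ the bound on $B_2^\theta$ follows from \eqref{eq:Btheta}. The bound on $B_1^\theta(z)$ then follows from \eqref{eq:pool} at $\a=(2z,z)$, where $\a\cdot v_\theta\ge z/2$. The case $\theta\ge1/2$ is symmetric.

(iii) By the law of large numbers, $S(s)\to\infty$ as $s\to-\infty$, locally uniformly in $(\theta,\eps)$. So $K$ depends continuously on the parameters, uniformly on compact time intervals. Also, locally in the parameters, there is one random interval $[-t_0,0]$ in which the barriers touch. Times before a touching time do not affect $k(0)$, and the claim follows from \eqref{eq:pooldef}.

(iv) The lower barrier is nonincreasing, so $k_1=0$.
\end{proof}

\section{Transform of the stationary workload}\label{sec:main}

From now on $W=(W_1,W_2)$ without a time argument denotes the stationary workload.

\begin{theorem}\label{thm:main}
Let $r_1,r_2\ge0$, $r_1r_2<1$, and assume \eqref{eq:stab}. With $g=(g_1,g_2)$ and $Q$ as in \eqref{eq:Q} and \eqref{eq:g}, the series
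\begin{equation}\label{eq:series}
(\nu_1,\nu_2)=\sum_{n=0}^\infty gQ^n
\end{equation}
converges in total variation on compact subsets of $E$. Its sum is nonnegative and integrates $1\wedge |x|$. From every initial state $W(t)$ converges weakly to $W$, and for $\a\in\R_+^2$
\begin{equation}\label{eq:main}
\phi(\a)\,\e e^{-\a_1W_1-\a_2W_2}=\ell_1(\a_1-r_2\a_2)\,e^{-B_1(\a_2)}+\ell_2(\a_2-r_1\a_1)\,e^{-B_2(\a_1)},
\end{equation}
where $B_i(z)=\int_0^\infty(1-e^{-zy})\,\nu_i(\D y)$.
\end{theorem}

\begin{theorem}\label{thm:dec}
In the same setting put $a=r_2/(1+r_2)$ and $b=1/(1+r_1)$. Then
\begin{equation}\label{eq:Bint}
B_i(z)=\int_a^bB_i^\theta(z)\,\frac{\D\theta}{m_\theta},
\end{equation}
and
\begin{equation}\label{eq:dec}
\e e^{-\a\cdot W}=\frac{m_am_b}{b-a}\int_a^b\e e^{-\a\cdot W^\theta}\,
\exp\Big(-\int_a^\theta B_2^u(\a_1)\frac{\D u}{m_u}-\int_\theta^bB_1^u(\a_2)\frac{\D u}{m_u}\Big)\frac{\D\theta}{m_\theta^2}.
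\end{equation}
\end{theorem}

In words, draw $\theta$ from $(a,b)$ with density proportional to $m_\theta^{-2}$, take the pooled workload $W^\theta$, and add an independent infinitely divisible variable to each coordinate. The result has the law of $W$.

For negative coefficients let $T$ be the first time at which $X$, started in $\R_+^2$, lies on an axis. If $r_2<0$, then $d_2=\ell_2-r_2\ell_1>0$ and $\beta:=1+r_2d_1/d_2>0$. In this case define
\begin{equation}\label{eq:C}
C_1(z)=\int_0^\infty\e_{sR_1}\big[1-e^{-zX_2(T)}\big]\frac{\D s}s,\qquad
C_2(z)=\int_0^\infty\e_{sR_1}\big[e^{-zX_1(T)}-e^{-z\beta s}\big]\frac{\D s}s .
\end{equation}

\begin{theorem}\label{thm:neg}
Let $r_1,r_2\in\R$, $|r_1r_2|<1$, and assume \eqref{eq:stab}. Then $(r_1^+,r_2^+)$ also satisfies \eqref{eq:stab}; let $B_1,B_2$ be the functions of Theorem~\ref{thm:main} for this pair. If $r_2<0$, add $C_1$ to $B_1$ and $C_2$ to $B_2$. If $r_1<0$, make the corresponding additions with the indices interchanged. With these functions and the original $r_i,\ell_i$, formula \eqref{eq:main} holds, and $W(t)$ converges weakly to $W$ from every initial state.
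\end{theorem}

The exit law in \eqref{eq:C} is also a series in $Q$. Let $h$ be the restriction to $E$ of the law of $X(T)$. Let $p_i$ be the law, restricted to $(0,\infty)$, of the other coordinate when $X_i$ first vanishes. The strong Markov property gives $p=h+hQ$. By \eqref{eq:dies}, $h=\sum_n(-1)^npQ^n$ on compact subsets of $E$.

\begin{cor}\label{cor:ID}
Let $r_1,r_2\ge0$. In stationarity, $\e\int_0^1e^{-zW_j(t)}\,\D L_i(t)=\ell_ie^{-B_i(z)}$ for $j\ne i$. Hence the normalized boundary measures are infinitely divisible. If $d_1,d_2>0$ and $V_{r_1,r_2}$ has the $i$th of these laws, then, with independent summands,
\[
V_{r_1,r_2}+V_{0,0}\overset{\rm d}=V_{r_1,0}+V_{0,r_2}.
\]
\end{cor}

The last identity was proved by \citet{Iv} for independent compound Poisson or Brownian inputs.

\section{Proof}\label{sec:proof}

We first show that a nonnegative solution of the functional equation is stationary when $\Sigma$ is nonsingular (Section~\ref{sec:fe}). We construct such a solution in Sections~\ref{sec:rot} and~\ref{sec:neg}, taking \eqref{eq:Bint} as the definition of $B_i$, and remove the condition on $\Sigma$ in Section~\ref{sec:limit}. Sections~\ref{sec:lin} and~\ref{sec:conv} identify the L\'evy measure of $B_i$ with the series \eqref{eq:series}.

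\subsection{The functional equation}\label{sec:fe}
Let $F,F_1,F_2$ be the Laplace transforms of finite nonnegative measures $\pi$ on $\R_+^2$ and $\pi_1,\pi_2$ on $\R_+$. We call them a \emph{solution} if
\begin{equation}\label{eq:fe}
\phi(\a)F(\a)=(\a\cdot R_1)F_1(\a_2)+(\a\cdot R_2)F_2(\a_1).
\end{equation}
If $F(0)=1$, then the first order terms at $\a=0$ force $F_i(0)=\ell_i$.

\begin{prop}\label{prop:verify}
If $\Sigma$ is nonsingular and $F(0)=1$, then the measure $\pi$ of a solution is stationary for \eqref{eq:model}.
\end{prop}

\begin{proof}
First we show that $\pi_1$ and $\pi_2$ have no atom at $0$. Put $w=\pi_1(\{0\})R_1+\pi_2(\{0\})R_2$. When $\Re\a_1,\Re\a_2>0$, equation \eqref{eq:fe} gives
\[
\frac{\phi(\lambda\a)}{\lambda^2}\cdot\lambda F(\lambda\a)\to\a\cdot w,\qquad\lambda\to\infty .
\]
By \eqref{eq:gauss}, $\lambda F(\lambda\a)$ stays bounded for real $\a$, and hence for complex $\a$. Choose $\a_j=\Sigma_{jj}^{-1/2}e^{\pm\ii\vartheta/2}$ with opposite signs, where $\vartheta\in(0,\pi)$ and $-\cos\vartheta$ is the Gaussian correlation. Then $\a\cdot\Sigma\a=0$, so $\a\cdot w=0$. As $\a_1/\a_2$ is not real, $w=0$ and both atoms vanish.

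Let $\mathcal A$ be the generator of $X$. Fourier inversion in \eqref{eq:fe}, followed by a cut-off, gives
\begin{equation}\label{eq:bar}
\pi(\mathcal Au)+\int R_1\cdot\nabla u(0,y)\,\pi_1(\D y)+\int R_2\cdot\nabla u(x,0)\,\pi_2(\D x)=0
\end{equation}
for all smooth bounded $u$ with bounded derivatives.

Take $q>0$ and a bounded Lipschitz function $f$. Put $u(x)=\e\int_0^\infty qe^{-qt}f(W(t))\,\D t$, where $W(0)=x$. Then $u$ is bounded and Lipschitz; extend $u$ and $f$ to such functions on $\R^2$. Let $\rho_\eps$ be a smooth probability density on $[\eps,2\eps]^2$ and set $u_\eps(x)=\int u(x+y)\rho_\eps(y)\,\D y$. Define $f_\eps$ likewise.

For $x\in\R_+^2$ and $y\in[\eps,2\eps]^2$, the workload started at $x+y$ equals $x+y+X$ until a coordinate of $X$ reaches $-\eps$. The Markov property and Dynkin's formula therefore give $\mathcal Au_\eps=q(u_\eps-f_\eps)$ on $\R_+^2$.

Now fix $y>0$ and compare the workloads started at $x$ and $x+hR_1$, for $x$ near $(0,y)$ and small $h>0$. They always differ by at most $Ch$. They coincide from time $\tau_1(x_1+h)$ on, unless one of their second coordinates has vanished by then. Since $\tau_1(0+)=0$,
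\[
u(x+hR_1)-u(x)=o(h)\qquad\text{as }(x,h)\to((0,y),0).
\]
Thus $R_1\cdot\nabla u_\eps(0,y)\to0$ boundedly for $y>0$, and the same holds on the other axis. Insert $u_\eps$ in \eqref{eq:bar} and let $\eps\downarrow0$. As there are no atoms at $0$, we obtain $\pi u=\pi f$. This holds for all $q$ and $f$, so $\pi$ is stationary.
\end{proof}

\subsection{Rotating the direction of reflection}\label{sec:rot}
Let $r_1,r_2\ge0$. Then $a<b$, and \eqref{eq:stab} says that $m_\theta>0$ on $[a,b]$. Direct calculation gives
\begin{equation}\label{eq:alg}
\ell_1R_1=\frac{m_b}{b-a}v_a,\qquad \ell_2R_2=-\frac{m_a}{b-a}v_b,\qquad
\int_a^b\frac{\D\theta}{m_\theta^2}=\frac{b-a}{m_am_b},\qquad
\frac{\D}{\D\theta}\frac{v_\theta}{m_\theta}=-\frac{d}{m_\theta^2}.
\end{equation}
Define $B_i$ by \eqref{eq:Bint}. By Proposition~\ref{prop:pool} and dominated convergence, it is a Bernstein function without constant or linear term. Let $\nu_i$ be its L\'evy measure.

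Let $\mathcal E_\theta$ denote the exponential in \eqref{eq:dec} and $F$ the whole right side of \eqref{eq:dec}. Each $\mathcal E_\theta$ is the transform of a probability law on $\R_+^2$, and by \eqref{eq:alg} so is $F$. The key computation uses \eqref{eq:alg} and \eqref{eq:pool}:
\[
\frac{\D}{\D\theta}\Big(\frac{\a\cdot v_\theta}{m_\theta}\,\mathcal E_\theta\Big)
=-\frac{\mathcal E_\theta}{m_\theta^2}\Big(d\cdot\a+(\a\cdot v_\theta)\big(B_2^\theta(\a_1)-B_1^\theta(\a_2)\big)\Big)
=-\phi(\a)\,\frac{\mathcal E_\theta}{m_\theta^2}\,\e e^{-\a\cdot W^\theta}.
\]
Integrate over $(a,b)$, noting that $\mathcal E_a=e^{-B_1(\a_2)}$ and $\mathcal E_b=e^{-B_2(\a_1)}$. This gives
\begin{equation}\label{eq:sol}
\phi(\a)F(\a)=\frac{m_am_b}{b-a}\Big(\frac{\a\cdot v_a}{m_a}e^{-B_1(\a_2)}-\frac{\a\cdot v_b}{m_b}e^{-B_2(\a_1)}\Big).
\end{equation}
By \eqref{eq:alg}, $(F,\ell_1e^{-B_1},\ell_2e^{-B_2})$ is a solution.

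\subsection{Negative coefficients}\label{sec:neg}
If $r_i<0$, then $d_i>0$, so $(r_1^+,r_2^+)$ satisfies \eqref{eq:stab}.

\begin{lemma}\label{lem:block}
Let $r_2<0$. The functions $e^{-C_1}$ and $e^{-C_2}$ are transforms of probability laws on $\R_+$. There is a finite nonnegative measure on $\R_+^2$ whose transform $G$ satisfies
\begin{equation}\label{eq:block}
\phi(\a)G(\a)=(\a\cdot R_1)e^{-C_1(\a_2)}-\beta\a_1e^{-C_2(\a_1)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\e_xT\le x_2/d_2$. By Wald's identity $\e_{sR_1}X_i(T)\le Cs$, so the integrals \eqref{eq:C} converge absolutely at $0$.

The line $sR_1-dt$ meets the horizontal axis at time $t_s=|r_2|s/d_2$, at the point $(\beta s,0)$. Hence for some $\delta>0$ we have $X_2(T)=0$ and $X_1(T)\ge\delta s$ outside the event
\begin{equation}\label{eq:bad}
\sup_{t\le2t_s}|X(t)-X(0)+dt|>\delta s .
\end{equation}
For i.i.d.\ variables with mean zero, $\sum_n n^{-1}\p(|S_n|>\delta n)<\infty$ \citep{Sp}. Together with Ottaviani's inequality, this shows that the probability of \eqref{eq:bad} is integrable against $\D s/s$ on $(1,\infty)$. So the integrals \eqref{eq:C} converge absolutely, and $C_1$ is a Bernstein function with $C_1(0+)=0$.

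Consider the convolution algebra of finite signed measures on $\R_+^2$, with $\hat\mu$ denoting the transform. Put $H\mu=\int\mu(\D x)\,\p_x(X(T)\in\cdot)$. This is a bounded projection onto the measures carried by the axes. For $y\in\R_+^2$ the path $X+y$ reaches the axes no earlier than $X$. The strong Markov property therefore gives $H(\mu*\mu')=H((H\mu)*\mu')$. So $\ker H$ is a closed ideal, and
\begin{equation}\label{eq:ideal}
H\exp(\mu)=H\exp(H\mu).
\end{equation}

For $0<\kappa<\lambda$ let
\[
\mu=\int_0^\infty(e^{-\kappa s}-e^{-\lambda s})\,\delta_{sR_1}\frac{\D s}{s},\qquad
\xi=(\lambda-\kappa)\int_0^\infty e^{-\lambda s}\delta_{sR_1}\,\D s .
\]
Frullani's integral gives $e^{-\hat\mu}=(\kappa+\a\cdot R_1)/(\lambda+\a\cdot R_1)=1-\hat\xi$. Since $X_1(T)X_2(T)=0$, we can write $H\mu=\mu_1+\mu_2$, where $\mu_i$ is carried by $\{x_i=0\}$ and
\[
\hat\mu_1(\a_2)=-\int\mu(\D x)\,\e_x[1-e^{-\a_2X_2(T)}],\qquad \hat\mu_2(\a_1)=\int\mu(\D x)\,\e_xe^{-\a_1X_1(T)} .
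\]
Here $\exp(\mu_1)$ is a compound Poisson law with finite mean. So $\chi=\xi*\exp(\mu_1)$ is a finite nonnegative measure with finite mean. Applying \eqref{eq:ideal} to $\mu_1-\mu$ gives
\begin{equation}\label{eq:baxter}
H\chi=\exp(\mu_1)-\exp(-\mu_2).
\end{equation}

Let $\Gamma(\a)=\int\chi(\D x)\,\e_x\int_0^Te^{-\a\cdot X(t)}\D t$, which is the transform of a finite nonnegative measure. By Dynkin's formula and \eqref{eq:baxter},
\[
\phi\,\Gamma=\widehat{H\chi}-\hat\chi=(1-\hat\xi)e^{\hat\mu_1}-e^{-\hat\mu_2}.
\]
By \eqref{eq:baxter} again, $\exp(-\mu_2)$ is nonpositive away from the origin. As its total mass is positive, $e^{-\hat\mu_2}$ is a Bernstein function.

Now let $\kappa\downarrow0$ and $\lambda\to\infty$. Then $\lambda(1-\hat\xi)\to\a\cdot R_1$ and $\hat\mu_1\to-C_1$. Frullani's integral also gives $\lambda e^{-\hat\mu_2(z)}\to\beta ze^{-C_2(z)}$. Hence $ze^{-C_2(z)}$ is a Bernstein function and $e^{-C_2}$ is completely monotone. It is bounded, because Jensen's inequality gives $C_2(z)\ge\int_0^\infty(e^{-zCs}-e^{-z\beta s})\,\D s/s=\log(\beta/C)$.

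The transforms $\lambda\Gamma$ converge on the dense set $\{\phi\ne0\}$ of $(0,\infty)^2$. By the extended continuity theorem, the limit is the transform $G$ of a nonnegative measure, and \eqref{eq:block} holds. Finally let $\a\to0$ in \eqref{eq:block} along rays with $d\cdot\a>0$. This shows that $G(0+)$ is finite and that $G(0+)\,d=R_1-\beta e^{-C_2(0+)}(1,0)$. Therefore $G(0+)=|r_2|/d_2$ and $C_2(0+)=0$.
\end{proof}

Suppose that $(F,F_1,F_2)$ is a solution for the directions $(1,0)$ and $R_2$. Multiply its equation by $\beta e^{-C_2(\a_1)}$, multiply \eqref{eq:block} by $F_1(\a_2)$, and add. This shows that
\[
\big(GF_1+\beta Fe^{-C_2},\ F_1e^{-C_1},\ \beta F_2e^{-C_2}\big)
\]
is a solution for $R_1$ and $R_2$. Start from the solution of Section~\ref{sec:rot} for $(r_1^+,r_2^+)$. Apply this step if $r_2<0$, apply its mirror image if $r_1<0$, and normalize so that $F(0)=1$. The result is a solution whose boundary transforms are those in Theorem~\ref{thm:neg}. The construction has not used $r_1r_2>-1$.

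\subsection{Identification of the solution}\label{sec:limit}
If $\Sigma$ is nonsingular, Proposition~\ref{prop:verify} shows that the constructed law $\pi$ is stationary. In general, let $\pi^\eps$ be the law constructed for $X+\eps Z$, with $Z$ as in Proposition~\ref{prop:pool}. It is stationary for that input.

As $\eps\downarrow0$, the functions $B_i$ converge by Proposition~\ref{prop:pool}(ii) and (iii). The functions $C_i$ converge as well. Indeed, a.s.\ the path $X$ stays at a positive distance from the axes on compact subsets of $[0,T)$, is continuous at $T$, and leaves $\R_+^2$ immediately after $T$. So the exit positions converge a.s. The bounds in the proof of Lemma~\ref{lem:block} are uniform in $\eps\le1$ once $|Z(t)|$ is added in \eqref{eq:bad}.

By \eqref{eq:fe} the transforms of $\pi^\eps$ converge to that of $\pi$ on $\{\phi\neq0\}$, so $\pi^\eps\to\pi$ weakly. The Lipschitz property of the reflection map shows that $\pi$ is stationary for the input $X$. Together with Lemma~\ref{lem:unique}, this proves \eqref{eq:main}, \eqref{eq:dec} and Theorem~\ref{thm:neg}, with $B_i$ given by \eqref{eq:Bint}.

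For Corollary~\ref{cor:ID}, note that by \eqref{eq:KW} the true boundary transforms also satisfy \eqref{eq:fe}, with the same $F$. Subtract the two equations, divide by $\a_1$ and let $\a_1\to\infty$. The two candidates for $F_1$ then differ by a constant, which is zero because both equal $\ell_1$ at $0$. The same holds for $F_2$. The distributional identity follows from \eqref{eq:Bint} and $\int_a^b+\int_0^1=\int_0^b+\int_a^1$.

\subsection{A linear equation for the L\'evy measures}\label{sec:lin}
For the rest of the proof $r_1,r_2\ge0$.

\begin{prop}\label{prop:lin}
Suppose that $X_1$ is not nondecreasing. Then
\begin{equation}\label{eq:lin}
\nu_1=\bar g_1+\nu_2\bar Q_1\qquad\text{on }\R\setminus\{0\}.
\end{equation}
Moreover $\int\omega(|y|)\,|\bar g_1|(\D y)<\infty$ for every bounded nondecreasing $\omega\ge0$ with $\int_0^1\omega(s)\,\D s/s<\infty$.
\end{prop}

\begin{proof}
Let $z\in\ii\R\setminus\{0\}$ and $\a=(\Phi_1(z),z)$, and put $\psi_\theta(z)=\a\cdot v_\theta$. By \eqref{eq:Phi}, the possibly killed L\'evy process $A_s^\theta=X_2(\tau_1((1-\theta)s))-\theta s$ satisfies $\e e^{-zA_s^\theta}=e^{-s\psi_\theta(z)}$. In particular $\Re\psi_\theta\ge0$. Equation \eqref{eq:pool} becomes
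\[
d\cdot\a=\psi_\theta(z)\big(B_1^\theta(z)-B_2^\theta(\Phi_1(z))\big).
\]
The determinant of $(v_\theta,d)$ is $m_\theta$, so $|\a|\le C(|\psi_\theta|+|d\cdot\a|)\le C|\psi_\theta|(1+|\a|)$. Hence
\begin{equation}\label{eq:psibound}
|\psi_\theta(z)|\ge c\,\frac{|z|}{1+|z|},\qquad a\le\theta\le b .
\end{equation}
By \eqref{eq:alg}, the derivative of $\log(\psi_\theta/m_\theta)$ in $\theta$ is $(B_2^\theta(\Phi_1(z))-B_1^\theta(z))/m_\theta$. Therefore, with principal logarithms,
\begin{equation}\label{eq:log}
\log\psi_b(z)-\log\psi_a(z)-\log(m_b/m_a)=B_2(\Phi_1(z))-B_1(z).
\end{equation}

Let $f\ge0$ be smooth with compact support in $\R\setminus\{0\}$. Write $f(y)=\int e^{-\ii uy}\check f(u)\,\D u$, so that $\int\check f=0$. Put $z=\ii u$ and integrate \eqref{eq:log} against $\check f(u)\,\D u$. The right side gives $\nu_1f-\nu_2\bar Q_1f$. For the left side, Frullani's integral gives
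\[
\int\check f(u)\log\big(\eps+\psi_\theta(\ii u)\big)\,\D u=-\int_0^\infty e^{-\eps s}\,\e f(A_s^\theta)\,\frac{\D s}{s}.
\]
Let $\eps\downarrow0$, using \eqref{eq:psibound} on the left and monotone convergence on the right. We find that $\Lambda_\theta=\int_0^\infty\p(A^\theta_s\in\cdot)\,\D s/s$ is locally finite on $\R\setminus\{0\}$ and that $\Lambda_a-\Lambda_b=\nu_1-\nu_2\bar Q_1$. Rescaling $s$ shows that $\Lambda_a-\Lambda_b=\bar g_1$.

Since $\bar Q_1(x,\{|y|>1\})\le C(1\wedge x)$, equation \eqref{eq:lin} shows that $|\bar g_1|$ is finite on $\{|y|>1\}$. On $\{|y|\le1\}$ we use $|\bar g_1|\le\Lambda_a+\Lambda_b$. For $s\le1$ we have $\e\,\omega(|A^\theta_s|)\le\omega(s^{1/3})+Cs^{1/3}$. For $s\ge1$ we have $\p(|A^\theta_s|\le1)\le Cs^{-1/2}$, the concentration bound for a L\'evy process that is not identically zero. Both bounds are integrable against $\D s/s$.
\end{proof}

\subsection{Convergence of the series}\label{sec:conv}
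Suppose first that $X_1$ is nondecreasing. Then $g_1=0$ and $Q_1=0$, and $\nu_1=0$ by Proposition~\ref{prop:pool}(iv). Since $d_2>0$, the mirror image of \eqref{eq:lin} applies and gives $\nu_2=g_2$. So \eqref{eq:series} holds with a single nonzero term. The case of a nondecreasing $X_2$ is symmetric.

Otherwise Proposition~\ref{prop:lin} applies on both axes. With $\nu=(\nu_1,\nu_2)$ it gives $\nu=g+\nu Q$ on $E$, and hence
\begin{equation}\label{eq:rem}
\nu=\sum_{k<n}gQ^k+\nu Q^n .
\end{equation}
The remainder is nonnegative. We must show that it tends to $0$ on compact subsets of $E$. This is not automatic, because $\nu$ may have infinite mass near the origin. The local finiteness of the terms in \eqref{eq:rem} is checked along the way.

\subsubsection{The nondegenerate case}
Assume that none of the processes $\theta X_1+(1-\theta)X_2$, $0\le\theta\le1$, is nondecreasing. Let $\zeta$ be the first entrance time of $X$ into $(-\infty,0]^2$, and put
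\[
\eta(x)=\e_x[1-e^{-\zeta}],\qquad \omega(s)=\eta(s,s).
\]
The function $\eta$ is nondecreasing and vanishes on $(-\infty,0]^2$. By the strong Markov property it is subadditive. Hence
\begin{equation}\label{eq:mod}
|\eta(x+y)-\eta(y)|\le\omega(|x|).
\end{equation}
From $x\in E$ we have $\zeta\ge\sigma$, and therefore
\begin{equation}\label{eq:f}
f(x):=\eta(x)-Q\eta(x)=\p_x(\sigma=\infty)+\e_x\big[(1-e^{-\sigma})(1-\eta(X(\sigma)));\sigma<\infty\big].
\end{equation}
Thus $0\le f(x)\le\e_x[1-e^{-\sigma}]\le C(1\wedge|x|)$. Next, $Q^n\eta(x)$ is the expectation of $1-e^{-(\zeta-\sigma_n)}$ on the event that the chain survives $n$ steps. By \eqref{eq:dies} it tends to $0$, so $\eta=\sum_{k\ge0}Q^kf$ on $E$.

\begin{lemma}\label{lem:dini}
We have $\int_0^1\omega(s)\,\D s/s<\infty$, and $\eta<1$ everywhere.
\end{lemma}

\begin{proof}
Suppose first that $d_1,d_2>0$. Then $\zeta<\infty$ a.s., so $\eta<1$. The pair $r_1=r_2=0$ satisfies \eqref{eq:stab}; let $\nu^0$ be its measure $\nu$. For this pair $g=\Lambda Q$, where $\Lambda$ is $\D s/s$ on each half-axis. Proposition~\ref{prop:lin} gives $\nu^0=\Lambda Q+\nu^0Q$, so $\sum_{k\ge1}\Lambda Q^k\le\nu^0$. Hence
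\[
\int_0^1\omega(s)\frac{\D s}s\le\int_{|x|\le1}\eta\,\D\Lambda\le\int_{|x|\le1}f\,\D\Lambda+\nu^0f<\infty .
\]

In general, our assumption says that $\phi$ tends to $\infty$ along every ray in $\R_+^2$. By convexity and compactness, $\phi(\a)\ge2\delta(\a_1+\a_2)-C$ for some $\delta>0$. At a minimizer $\a^*\in\R_+^2$ of $\phi(\a)-\delta(\a_1+\a_2)$, both partial derivatives of $\phi$ are at least $\delta$. So both coordinates of $X$ have negative mean under the Esscher transform $\p^*$ with parameter $\a^*$. The first part applies to the corresponding function $\eta^*$.

Put $q=\frac12+\frac12\phi(2\a^*)-\phi(\a^*)\ge\frac12$ and $N=e^{-\a^*\cdot(X(\zeta)-x)}$. By the Cauchy--Schwarz inequality and optional stopping,
\[
\big(\e_x^*e^{-q\zeta}\big)^2=\big(\e_x[Ne^{-(q+\phi(\a^*))\zeta};\zeta<\infty]\big)^2
\le\e_xe^{-\zeta}\;\e_x[N^2e^{-\phi(2\a^*)\zeta};\zeta<\infty]\le\e_xe^{-\zeta}.
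\]
This gives $\eta<1$ and $\eta\le2\e^*_x[1-e^{-q\zeta}]\le2(q\vee1)\eta^*$.
\end{proof}

By Lemma~\ref{lem:dini} and \eqref{eq:mod}, $\eta$ is uniformly continuous. So $f$ is continuous and strictly positive on $E$. By Proposition~\ref{prop:lin}, $\omega(|x|)$ is integrable for $|\bar g|$, where $\bar g=(\bar g_1,\bar g_2)$. In particular $\sum_k|g|Q^kf=|g|\eta<\infty$, so the terms in \eqref{eq:rem} are locally finite.

We would like to test $\nu=\bar g+\nu\bar Q$ against $\eta$, but $\nu\eta$ may be infinite. So put $\eta_\eps(x)=\int\eta(x+y)\rho_\eps(y)\,\D y$, with $\rho_\eps$ as in Section~\ref{sec:fe}, and $\tilde\eta_\eps=\eta_\eps-\eta_\eps(0)$. Then
\[
|\tilde\eta_\eps(x)|\le\min\{\omega(|x|),\ C_\eps|x|\},\qquad \tilde\eta_\eps\to\eta\quad\text{as }\eps\downarrow0 .
\]
For $x\in E$ and $y\in\R_+^2$ we still have $1-\eta(x+y)=\e_x[e^{-\sigma}(1-\eta(X(\sigma)+y))]$. Consequently, on $E$,
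\[
f_\eps:=\tilde\eta_\eps-\bar Q\tilde\eta_\eps=(1-\eta_\eps(0))\,\p_x(\sigma=\infty)+\e_x\big[(1-e^{-\sigma})(1-\eta_\eps(X(\sigma)));\sigma<\infty\big].
\]
These functions are nonnegative and converge to $f$. The function $\tilde\eta_\eps$ vanishes at the origin and is integrable for $\nu$ and $|\bar g|$, hence also for $\nu\bar Q$. So \eqref{eq:lin} gives $\nu f_\eps=\bar g\tilde\eta_\eps$. By Fatou's lemma and dominated convergence, $\nu f\le \bar g\eta=g\eta$.

Finally integrate $f=\eta-Q\eta$ in \eqref{eq:rem}. The sum telescopes, and
\[
\nu Q^nf=\nu f-g\eta+gQ^n\eta\le|g|Q^n\eta\longrightarrow0
\]
by dominated convergence. Since $f$ is bounded below on compact subsets of $E$, this proves \eqref{eq:series}.

\subsubsection{The degenerate case}
It remains to treat the case where neither $X_i$ is nondecreasing, but $w\cdot X$ is, for some $w=(\theta_0,1-\theta_0)$ with $0<\theta_0<1$. Then $m_{\theta_0}\le0$, so $\theta_0\notin[a,b]$ and one of the $d_i$ is negative. The jumps of $X$ have bounded variation and $\Sigma w=0$. Also $\Sigma\neq0$, since otherwise both $X_i$, and hence $w\cdot X$, would have a strictly negative linear drift.

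Put $\gamma=\theta_0/(1-\theta_0)$. Then $X_2(\tau_1(x))\ge\gamma x$ and $X_1(\tau_2(x))\ge x/\gamma$, so both first passage processes are possibly killed subordinators. Thus $Q=\bar Q$ on $E$, and $Q$ preserves the class of measures that integrate $1\wedge|x|$. As $|g|\le\nu+\nu Q$, all terms in \eqref{eq:rem} belong to this class.

The identities \eqref{eq:Phi} now extend to $z\ge0$, with $\Phi_1(z)\ge\Phi_1(0)+\gamma z$ and $\Phi_2(z)\ge\Phi_2(0)+z/\gamma$. One of the $\Phi_i(0)$ is positive, because one $d_i$ is negative. Hence $\Xi=\Phi_2\circ\Phi_1$ satisfies $\Xi(z)\ge z+c$.

The points $(\Phi_1(z),z)$ and $(z,\Phi_2(z))$ are zeros of $\phi$. By \eqref{eq:gauss}, their directions tend to that of $w$ as $z\to\infty$. Since $w\cdot v_a$ and $w\cdot v_b$ are nonzero, \eqref{eq:sol} shows that $B_2(\a_1)-B_1(\a_2)$ has the same finite limit along both curves. Comparing the points $(\Phi_1(z),z)$ and $(\Phi_1(z),\Xi(z))$ gives $B_1(\Xi(z))-B_1(z)\to0$.

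Let $z_k=\Xi^k(0)$, so that $z_1>0$ and $z_k\to\infty$. By \eqref{eq:Phi},
\[
\int(1-e^{-z_1y})\,\nu_1(Q_2Q_1)^k(\D y)=B_1(z_{k+1})-B_1(z_k)\longrightarrow0 .
\]
The same holds for $\nu_2$, so $\nu Q^{2k}(1\wedge|x|)\to0$. The odd powers follow from $Q(1\wedge|x|)\le C(1\wedge|x|)$. This completes the proof of Theorems~\ref{thm:main}--\ref{thm:neg}. \qed

\section{Special cases}\label{sec:special}

\subsection{Parallel queues}
Let $r_1=r_2=0$. By \eqref{eq:kendall},
\[
g_1(\D y)=\int_0^\infty\p\big(X_1(t)<0,\ X_2(t)\in\D y\big)\frac{\D t}{t},\qquad y>0,
\]
and all terms of \eqref{eq:series} are nonnegative. Theorem~\ref{thm:main} becomes a bivariate Pollaczek--Khinchine--Spitzer formula:
\[
\phi(\a)\,\e\exp\Big(-\a_1\sup_{t\ge0}X_1(t)-\a_2\sup_{t\ge0}X_2(t)\Big)=d_1\a_1e^{-B_1(\a_2)}+d_2\a_2e^{-B_2(\a_1)} .
\]

\subsection{Independent input}
For independent inputs, \citet{BI} express the boundary transforms as ratios of Wiener--Hopf factors of two auxiliary L\'evy processes. By Corollary~\ref{cor:ID}, these ratios are constant multiples of $e^{-B_1}$ and $e^{-B_2}$, and so they come from infinitely divisible laws.

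As a check, take $X_2(t)=-d_2t$ with $d_2>0$, and write $\phi_1(z)=\phi(z,0)$. Then $W_2^\theta=0$, and $\theta W_1^\theta$ is the workload of the queue fed by $S$. From \eqref{eq:Btheta} we get $B_1^\theta=0$ and
\[
\frac{B_2^\theta(z)}{m_\theta}=\frac{\D}{\D\theta}\log\frac{\theta\phi_1(z)+(1-\theta)d_2z}{m_\theta}.
\]
Formula \eqref{eq:Bint} gives
\[
e^{-B_2(z)}=\frac{\ell_1}{\ell_2}\cdot\frac{r_2\phi_1(z)+d_2z}{\phi_1(z)+r_1d_2z}.
\]
Then \eqref{eq:main} reduces to $\e e^{-\a\cdot W}=(d_1+r_1d_2)\a_1/(\phi_1(\a_1)+r_1d_2\a_1)$, which agrees with their result for this case.

\subsection{Ordered input}
Suppose that $X_2-X_1$ is nondecreasing and $r_1,r_2\ge0$. Then $X_1(\tau_2(x))\le-x$, so $Q_2=0$ and $g_2=0$. The series stops after its first term: $\nu_1=g_1$ and $\nu_2=0$. By \eqref{eq:log},
\[
e^{-B_1(z)}=\frac{\ell_2}{\ell_1}\cdot\frac{r_1\Phi_1(z)-z}{\Phi_1(z)-r_2z},\qquad z\in\ii\R\setminus\{0\}.
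\]
For $r_1=r_2=0$ this is the setting of \citet{BBRW} and \citet{KB}. The later terms of \eqref{eq:series} account for the possibility, absent here, that either queue empties while the other is busy.

\end{document}
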